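\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\operatorname{Spin}^c}

\title{Quasi-alternating links and sandwiched singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the arborescent links of a sandwiched surface singularity are quasi-alternating. The converse holds for plumbing trees with at most one vertex of self-intersection other than $-2$, and it fails for trees with two such vertices.
\end{abstract}

\maketitle

\begin{definition}
The \emph{quasi-alternating} links form the smallest class that contains the unknot, and contains $L$ whenever it contains the two smoothings $L_0,L_1$ of a crossing in some diagram of $L$ and $\det L=\det L_0+\det L_1$.

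The \emph{formal $L$-spaces} form the smallest class that contains $S^3$, and contains $Y$ whenever it contains $Y'$ and $Y''$, where $Y,Y',Y''$ are fillings of one knot exterior along slopes at pairwise distance one and $|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|$.
\end{definition}

These notions come from \cite{OSbranched} and \cite{GL}. The branched double cover of a quasi-alternating link is a formal $L$-space, and a formal $L$-space is an $L$-space. Floer homology is taken over $\mathbb{F}=\Z/2$.

Let $\Gamma$ be a negative definite plumbing tree of spheres, and let $-w(v)$ be the self-intersection of the vertex $v$. The boundary $Y(\Gamma)$ of the plumbed $4$-manifold is the link of a normal surface singularity. It is also the branched double cover of the arborescent links of $\Gamma$. We ask when these links are quasi-alternating. Our main result compares this property with a classical one from singularity theory.

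\begin{theorem}\label{main}
Let $\Gamma$ be a negative definite plumbing tree.
\begin{itemize}
\item[(1)] If $\Gamma$ is sandwiched, then all its arborescent links are quasi-alternating.
\item[(2)] Suppose that $w(v)=2$ for all vertices but at most one. If $Y(\Gamma)$ is a formal $L$-space, then $\Gamma$ is sandwiched.
\end{itemize}
Hence, for the trees in \textup{(2)}, an arborescent link of $\Gamma$ is quasi-alternating if and only if $Y(\Gamma)$ is a formal $L$-space, if and only if $\Gamma$ is sandwiched.
\end{theorem}

Star-shaped trees give Montesinos links. The quasi-alternating ones were classified by Issa \cite{Issa}, who confirmed a conjecture of \cite{CO,QCQ} by means of Greene's obstruction \cite{Gthin}: the lattice of $\Gamma$ has to embed primitively in a diagonal lattice. The trees in (2) can have any number of nodes, and for them this obstruction does not suffice (Example \ref{ex}). We supplement it with a convexity property of correction terms, which extends the changemaker condition of \cite{Gcable} to a whole sequence of surgeries.

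We do not obtain a classification for all negative definite trees. Theorem \ref{sporadic} shows that the answer in general is not the class of sandwiched graphs, so the number one in the hypothesis of (2) cannot be raised. We will use the following facts.

(a) A tree is \emph{smooth} if it can be reduced to the empty graph by blowing down $(-1)$-vertices of valency at most two. A connected subgraph of a smooth tree is called \emph{sandwiched} \cite{Sp}. Smooth trees are negative definite. See \cite{BP} for characterizations of sandwiched graphs by open books and by lattice embeddings.

(b) An \emph{arborescent link of $\Gamma$} is the boundary of a surface plumbed from bands along $\Gamma$, where the band of $v$ has $w(v)$ half-twists. We allow any cyclic order of the plumbings on each band and any position of the twists. The branched double cover is $\pm Y(\Gamma)$, so the determinant of the link is $\det\Gamma:=|H_1(Y(\Gamma))|$. If a $(-1)$-vertex of valency at most two is blown down, the link is also an arborescent link of the new tree. The empty tree gives the unknot. For all of this see \cite{BS}.

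(c) Non-split alternating links are quasi-alternating \cite{OSbranched}, and so are connected sums of quasi-alternating links \cite{CK}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}(1).}
Let $\Gamma$ be a connected subgraph of a smooth tree $\Delta$. We use induction on the number of vertices of $\Delta$. Let $e$ be the first vertex of $\Delta$ to be blown down, and let $\Delta'$ be the resulting smooth tree.

If $e\in\Gamma$, blow it down in $\Gamma$ as well. We get a connected (or empty) subgraph of $\Delta'$, and we conclude by (b). If $e\notin\Gamma$ has no neighbor in $\Gamma$, then $\Gamma\subset\Delta'$.

In the remaining case $e\notin\Gamma$ has exactly one neighbor $u\in\Gamma$, since $\Gamma$ is connected and $\Delta$ is a tree. Let $\Gamma^+$ be $\Gamma$ with $w(u)$ decreased by one. Then $\Gamma^+$ and the components of $\Gamma-u$ are connected subgraphs of $\Delta'$. Consider the crossing given by a half-twist on the band of $u$. One smoothing removes the half-twist and gives an arborescent link of $\Gamma^+$. The other cuts the band and gives a connected sum of arborescent links of the components of $\Gamma-u$. Both are quasi-alternating by induction and (c). All the graphs involved are definite, so $\det\Gamma=\det\Gamma^++\det(\Gamma-u)$. \qed

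\medskip
Gorsky and N\'emethi \cite{GN} showed that all sufficiently large integral surgeries on the link of a plane curve singularity are plumbed along sandwiched graphs, and deduced that they are $L$-spaces. We get a stronger conclusion. For torus knots it is contained in \cite{BKM}.

\begin{corollary}
Every sufficiently large integral surgery on an algebraic link is the branched double cover of a quasi-alternating link.
\end{corollary}

We turn to the converse. Write $d(Y,\mathfrak t)$ for the correction terms of \cite{OSabs}, and $P$ for the $4$-manifold plumbed along $\Gamma$. The input from singularity theory is the following.

\begin{theorem}[\cite{N17}, {\cite[Theorem 8.3]{N05}}]\label{sharp}
If $Y(\Gamma)$ is an $L$-space, then $\Gamma$ is rational. If $\Gamma$ is rational, then $4d(Y(\Gamma),\mathfrak t)$ is the maximum of $c_1(\s)^2+b_2(P)$ over all $\s\in\Spinc(P)$ extending $\mathfrak t$.
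\end{theorem}

For a negative definite cobordism $W$ from $Y$ to $Y'$, where both ends are rational homology spheres and $b_1(W)=0$, put
\[
\delta_W(\s)=\tfrac18\bigl(4d(Y',\s|_{Y'})-4d(Y,\s|_Y)-c_1(\s)^2-b_2(W)\bigr).
\]
This is a non-negative integer \cite{OSabs}, and it is additive under composition of cobordisms.

Let $K\subset Y$ be a knot with meridian $\mu$, and let $\lambda$ be a framing. Denote by $\varphi\in\mathbb Q$ the rational linking number of $K$ with its push-off $\lambda$. Then $|H_1(Y_\lambda)|=|\varphi|\cdot|H_1(Y)|$, and the framing $\lambda+\mu$ has linking number $\varphi+1$. The $2$-handle cobordism $W$ from $Y$ to $Y_\lambda$ is negative definite when $\varphi<0$. The extensions to $W$ of a spin$^c$ structure on $Y_\lambda$ form a sequence $(\s_k)_{k\in\Z}$, in which consecutive terms differ by a fixed generator of $H^2(W,Y_\lambda)\cong\Z$.

\begin{lemma}\label{convex}
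Suppose that $-1<\varphi<0$ and that $Y$, $Y_\lambda$, $Y_{\lambda+\mu}$ are $L$-spaces. Then for every sequence $(\s_k)$ as above:
\begin{itemize}
\item[(i)] the set of $k$ with $\delta_W(\s_k)=0$ is a non-empty interval;
\item[(ii)] $\delta_W(\s_{k-1})-2\delta_W(\s_k)+\delta_W(\s_{k+1})\le2$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The rational longitude lies between $\lambda$ and $\lambda+\mu$, and $\mu$ lies in the other arc between them. Hence $\mu$ is an interior point of the interval of $L$-space slopes. By \cite{RR}, $K$ is Floer simple, that is, $\widehat{HFK}(Y,K)$ has rank one in each spin$^c$ structure of $Y$.

We use the mapping cone formula \cite[Theorem 6.1]{OSrat}, with its gradings (see also \cite{HL}). Identify $\Spinc(W)$ with the set of relative spin$^c$ structures of $K$, so that $\s_k=\s_0+k\lambda$. The Floer homology of $Y_\lambda$ is the homology of the cone of the maps
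\[
v\colon A_\s\to B_\s,\qquad h\colon A_\s\to B_{\s+\lambda},
\]
and the inclusion of $B_\s$ has the degree of the cobordism map of $(W,\s)$. Since $K$ is Floer simple, in the minus version each $A_\s$ and $B_\s$ is a copy of $\mathbb F[U]$. The maps are $v=U^{\max(0,f(\s))}$ and $h=U^{\max(0,-f(\s))}$, where $f$ is integer valued and $f(\s+\mu)=f(\s)-1$. The differential of the cone is homogeneous, so
\begin{equation}\label{incr}
\delta_W(\s+\lambda)-\delta_W(\s)=f(\s).
\end{equation}
In the hat version all groups are $\mathbb F$. There $v\ne0$ exactly when $f\le0$, and $h\neq0$ exactly when $f\ge0$.

Since $\varphi<0$, we have $f(\s_k)\to\pm\infty$ as $k\to\pm\infty$. So the truncated hat cone of the sequence has one more $B$ than $A$'s. Suppose that a positive value of $f(\s_k)$ is followed, after a possibly empty run of zeros, by a negative one. Then the sum of the corresponding generators of the $A$'s is a cycle, and the homology has rank at least three. As $Y_\lambda$ is an $L$-space, no positive value precedes a negative one. By \eqref{incr}, $\delta_W(\s_k)$ is first non-increasing and then non-decreasing. The homology is generated by one of the $B_{\s_k}$, and $\delta_W(\s_k)=0$ for this $k$. This proves (i).

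The cone for the framing $\lambda+\mu$ is built from the same groups and the same $f$. Now $\varphi+1>0$, so along a sequence $\s+k(\lambda+\mu)$ the truncated cone has one more $A$ than $B$'s. Suppose that a negative value of $f$ is immediately followed by a positive one. Then the $B$ between them is not hit, and again the rank is at least three. Hence $f(\s)=-1$ implies $f(\s+\lambda+\mu)\le0$, that is, $f(\s+\lambda)-f(\s)\le2$. The last difference does not change when $\mu$ is added to $\s$, so this bound holds for all $\s$. By \eqref{incr} it is (ii).
\end{proof}

Let $\Lambda$ be the positive definite lattice of $\Gamma$. Its basis is the set of vertices, with $v\cdot v=w(v)$, and $v\cdot v'=-1$ for adjacent vertices. For a quotient $Q$ of $\Z^N$ and $y\in Q$, put
\[
\delta(y)=\min\Bigl\{\sum_{i=1}^N\tfrac12x_i(x_i-1)\ :\ x\in\Z^N\text{ maps to }y\Bigr\}.
\]
We call a primitive element $\xi\in Q$ \emph{admissible} if the following hold for every $y$ with $\delta(y)=0$:
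\begin{itemize}
\item[(I)] the set of $k\in\Z$ with $\delta(y+k\xi)=0$ is an interval;
\item[(II)] $\delta(y+\xi)+\delta(y-\xi)\le2$.
\end{itemize}
This is unaffected by replacing $\xi$ with $-\xi$. It is also unaffected by changing signs of basis vectors of $\Z^N$, because $x(x-1)$ is invariant under $x\mapsto1-x$.

\begin{lemma}\label{flag}
If $Y(\Gamma)$ is a formal $L$-space, then there is a primitive embedding $\Lambda\subset\Z^N$ such that no basis vector is orthogonal to $\Lambda$, and there is a sequence of torsion-free quotients
\[
\Z^N/\Lambda=Q_r\to Q_{r-1}\to\dots\to Q_0=0,\qquad Q_{j-1}=Q_j/\Z\xi_j,
\]
in which every $\xi_j\in Q_j$ is admissible.
\end{lemma}

\begin{proof}
Let $Y\neq S^3$ be a formal $L$-space, obtained from $Y'$ and $Y''$ as in the definition. These are surgeries on a knot in $Y$, with framings $\lambda$ and $\lambda+\mu$. The additivity of orders reads $|\varphi|+|\varphi+1|=1$, so $-1<\varphi<0$. Repeat the argument with $Y_\lambda$ in place of $Y$. We get manifolds $Y(\Gamma)=Y_r,\dots,Y_0=S^3$ and negative definite $2$-handle cobordisms $W_j$ from $Y_j$ to $Y_{j-1}$. Each $W_j$ satisfies the hypotheses of Lemma \ref{convex}, and $|H_1(Y_{j-1})|<|H_1(Y_j)|$.

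Put $X_j=W_j\cup\dots\cup W_1\cup B^4$ and $Z=P\cup X_r$. Then $Z$ is closed, simply connected and negative definite. By Donaldson's theorem \cite{Don}, $H^2(Z)=\Z^N$ with the standard form up to sign. The manifold $X_j$ consists of a ball and $j$ two-handles, so $Q_j:=H^2(X_j)$ is free of rank $j$. The complement of $X_j$ in $Z$ is simply connected, so $Q_j$ is a quotient of $\Z^N$. For $j=r$ the kernel is $H_2(P)=\Lambda$, which is therefore primitive. The kernel of $Q_j\to Q_{j-1}$ is $H^2(W_j,Y_{j-1})$; let $\xi_j$ be its generator.

As a functional on $H_2(X_j)$, the class $\xi_j$ is primitive with kernel $H_2(X_{j-1})$. Comparing determinants gives $|\xi_j^2|=|H_1(Y_{j-1})|/|H_1(Y_j)|<1$. So $\xi_j$ vanishes on any vector of square $-1$ in $H_2(X_j)$, and such a vector lies in $H_2(X_{j-1})$. By induction $H_2(X_r)=\Lambda^\perp$ has no such vector.

Identify $\Spinc(Z)$ with $\Z^N$ by $c_1=2x-(1,\dots,1)$. This identifies $\Spinc(X_j)$ with $Q_j$. Regard $X_j$ as a cobordism from $Y_j$ to $S^3$ by removing the ball. We claim that $\delta_{X_j}=\delta$ on $Q_j$. Note that
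\[
\tfrac18(-c_1^2-N)=\sum_i\tfrac12x_i(x_i-1).
\]
For $j=r$ the claim now follows from Theorem \ref{sharp}, by minimizing over the extensions to $P$. In general $\delta_{X_j}=\delta_{W_j}+\delta_{X_{j-1}}$, and the second summand is constant on each line $y+\Z\xi_j$. By Lemma \ref{convex}(i), the minimum of $\delta_{X_j}$ on this line is $\delta_{X_{j-1}}$. The claim follows by descending induction. On a line containing a zero of $\delta$ we have $\delta=\delta_{W_j}$, so (I) and (II) follow from Lemma \ref{convex}.
\end{proof}

The next lemma lists the admissible elements in the quotients that we will meet. Let $g_1,\dots,g_m$ be the standard generators of $\Z^m$. We say that a quotient $Q$ of $\Z^N$ is \emph{tight} if, for some $m\ge1$ and $a=(a_1,\dots,a_m)$ with all $a_i\ge2$,
\[
Q\cong\Z^m/\Z a,
\]
in such a way that $s_i\ge2a_i$ of the basis vectors of $\Z^N$ map to $g_i$ and all the others map to $0$. If $Q$ is also torsion-free, then $\gcd(a_i)=1$. In that case $m\geq2$ and $Q\ne0$.

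\begin{lemma}\label{tight}
Let $Q$ be tight and torsion-free, and let $\xi\in Q$ be admissible. Then $\xi=\pm g_i$ or $\xi=g_i-g_j$. In particular, $Q/\Z\xi$ is tight.
\end{lemma}

\begin{proof}
The last statement follows from the first. Dividing by $g_i$ removes the index $i$. Dividing by $g_i-g_j$ replaces the indices $i,j$ by one index with the numbers $a_i+a_j$ and $s_i+s_j$.

For $x\in\Z^m$, let $\omega(x)$ be the sum of the distances from $x_i$ to $[0,s_i]$. Then $\delta(y)$ is at least the minimum of $\omega$ over the representatives of $y$, and $\delta(y)=0$ exactly when this minimum is $0$. For $I\subset\{1,\dots,m\}$, let $y_I$ be the class of the vector with $x_i=0$ for $i\in I$ and $x_i=s_i$ otherwise. Thus $\delta(y_I)=0$.

If $m=2$, then $Q\cong\Z$ and $\xi=\pm1$. The two smallest zeros of $\delta$ differ by $\min(a_1,a_2)\ge2$, which contradicts (I). So $m\ge3$.

\smallskip
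\emph{Case 1: some representative $b$ of $\xi$ has entries of both signs.} Say $b_1>0>b_2$, and let $I=\{i:b_i\le0\}$. The representatives of $\xi$ are the vectors $b+ta$ with $t\in\Z$. The corresponding representative of $y_I+\xi$ has $\omega=\sum|b_i|$ for $t=0$. It has $\omega\ge3$ for $t\ne0$, as one sees from the first coordinate when $t>0$ and from the second when $t<0$. By (II), $\sum|b_i|\le2$. Hence $\xi=g_1-g_2$.

\smallskip
\emph{Case 2: no representative has entries of both signs.} Take the largest non-positive representative $-p$, and put $q=a-p$. Then
\[
\xi=-\sum p_ig_i=\sum q_ig_i,\qquad p_i,q_i\ge0,\qquad p_i+q_i=a_i.
\]
Replacing $\xi$ by $-\xi$ exchanges $p$ and $q$. Write $p(I)=\sum_{i\in I}p_i$, and let $|p|$ be the total sum; similarly for $q$. Let $I,J$ be complementary non-empty sets of indices. The representative $-p+ta$ of $\xi$ gives a representative of $y_I+\xi$ with $\omega\ge p(I)$ if $t\le0$, and with $\omega\ge q(J)$ if $t\ge1$. Therefore
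\begin{equation}\label{corner}
\delta(y_I+\xi)\ge\min(p(I),q(J)).
\end{equation}
Applying this to $\pm\xi$ and using (II), we obtain
\begin{equation}\label{two}
\min(p(I),q(J))+\min(q(I),p(J))\le2.
\end{equation}

We claim that $|p|\le2$ or $|q|\le2$. Assume instead that $|p|,|q|\ge3$.

Suppose first that $q_i>p_i$ for all $i$, so that all $q_i\ge2$. Take $I=\{j\}$ with $p_j$ maximal; then $q(J)\ge4$. The left side of \eqref{two} is at least $3+0$ if $p_j\ge3$, at least $2+1$ if $p_j=2$, and at least $1+2$ if $p_j=1$. This is a contradiction. By symmetry, $p_i>q_i$ for all $i$ is impossible too.

So we can choose $I,J$ with $q_i\ge p_i$ on $I$ and $q_i\le p_i$ on $J$. The vector $q-p$ represents $2\xi$, and $|q_i-p_i|\le a_i\le s_i$. Hence $\delta(y_I+2\xi)=0$. By (I) and \eqref{corner}, $p(I)=0$ or $q(J)=0$, and by symmetry we may assume $p(I)=0$. Now \eqref{two} gives $\sum_{i\in I}a_i=q(I)\le2$. So $I$ is a single index $i$, with $a_i=q_i=2$. As $\gcd(a)=1$, some $j\in J$ has $a_j$ odd, and then $p_j\ge2$. Apply \eqref{two} to the set $\{j\}$:
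\[
\min(p_j,|q|-q_j)+\min(q_j,|p|-p_j)\le2.
\]
The first term is at least $2$. Also $|p|-p_j\ge1$, because $m\ge3$ and $p$ is positive on $J$. So $q_j=0$. But then $p_j=a_j\ge3$ and the first term is at least $3$. This proves the claim.

Since $\xi$ is primitive, it remains to exclude $\xi=g_1+g_2$, up to sign and numbering. Let $a_1\le a_2$ and $y=y_{\{1\}}$. Then $y+a_1\xi$ is represented by
\[
(0,\ s_2+a_1-a_2,\ s_3-a_3,\ \dots,\ s_m-a_m),
\]
so $\delta(y+a_1\xi)=0$. The representatives of $y+\xi$ have the form $(1+ta_1,\ s_2+1+ta_2,\ \dots)$. Their first coordinate is negative for $t<0$, and their second exceeds $s_2$ for $t\ge0$. So $\delta(y+\xi)>0$, contrary to (I).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(2).}
Choose a vertex $u$ such that $w(v)=2$ for all $v\ne u$, and take the embedding $\Lambda\subset\Z^N$ of Lemma \ref{flag}.

Each $v\ne u$ has the form $\pm e_i\pm e_j$; view it as an edge joining $i$ and $j$. By primitivity these vectors are independent modulo $2$, so the edges form a forest. Two of them share an endpoint exactly when the vertices are adjacent in $\Gamma$. Since $\Gamma$ has no triangles, the forest is a disjoint union of paths. Hence the components of $\Gamma-u$ are chains, say with $s_1-1,\dots,s_m-1$ vertices, supported on disjoint blocks of $s_1,\dots,s_m$ coordinates. After changing signs, the vertices of each chain are the differences of consecutive basis vectors of its block.

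Number the $i$-th chain so that $u$ is attached to its $a_i$-th vertex and $2a_i\le s_i$. On the $i$-th block, $u$ is constant on the first $a_i$ coordinates and on the remaining $s_i-a_i$, and the two values differ by one. This part of $u$ has square at least $a_i$. Therefore $w(u)\ge\sum a_i$.

If we attach a $(-1)$-vertex to the last vertex of the $i$-th chain, the whole chain can be blown down, and $w(u)$ drops by $a_i$. If $w(u)>\sum a_i$, do this for every chain and attach $w(u)-\sum a_i-1$ further $(-1)$-vertices to $u$. The enlarged tree is smooth. If $w(u)=\sum a_i$ and, say, $a_1=1$, do it for all chains but the first. What remains after blowing down is a chain with weights $1,2,\dots,2$, which is smooth. In both cases $\Gamma$ is sandwiched.

Suppose finally that $w(u)=\sum a_i$ and all $a_i\ge2$. Then $u$ is supported on the blocks, and its nonzero entries in the $i$-th block are $a_i$ equal numbers $\pm1$. Changing the sign of whole blocks, we may take them to be $+1$. By Lemma \ref{flag} there are no coordinates outside the blocks. Summing the coordinates in each block identifies $Q_r=\Z^N/\Lambda$ with $\Z^m/\Z a$, so $Q_r$ is tight. By Lemmas \ref{flag} and \ref{tight}, all the $Q_j$ are tight and torsion-free. This is impossible, because $Q_0=0$. \qed

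\begin{remark}
(a) The proof gives an explicit list. A tree as in Theorem \ref{main}(2) has quasi-alternating links exactly when the components of $\Gamma-u$ are chains, and either $w(u)>\sum a_i$, or $w(u)=\sum a_i$ and some $a_i$ equals $1$.

(b) If $r=1$ in Lemma \ref{flag}, then $\Lambda=\sigma^\perp$ for one vector $\sigma$, whose entries we may take to be positive. The zeros of $\delta$ are the sums of subsets of these entries, so (I) says that $\sigma$ is a changemaker. This case is due to Greene \cite{Gcable}, and our use of Theorem \ref{sharp} follows his argument.
\end{remark}

\begin{example}\label{ex}
Take $m\geq 2$, $w(u)=\sum a_i$, all $a_i\ge2$ and $\gcd(a_i)=1$. The embedding described in the proof above exists and is primitive, so the obstruction of \cite{Gthin,Issa} vanishes.

The tree is also rational. Indeed, let $D>0$ be a cycle in which $u$ has coefficient $k$. Its coordinates in the $i$-th block add up to $ka_i$, so $D\cdot D\ge k\,w(u)$. Hence $\chi(D)=\frac12\bigl(D\cdot D-k(w(u)-2)\bigr)\ge\max(k,1)$, which is Artin's criterion \cite{Artin}.

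So $Y(\Gamma)$ is an $L$-space by \cite{N05}, but it is not a formal one. For instance, join a $(-5)$-vertex to the middle vertices of the Dynkin diagrams $A_3$ and $A_5$. This gives an example with $|H_1|=60$.
\end{example}

One might expect the converse of Theorem \ref{main}(1) to hold for all trees. It already fails when two vertices have $w\ne2$. For $n\ge3$, let $\Gamma_n$ have two adjacent nodes $c$ and $r$, with $w(c)=2$ and $w(r)=3$. The legs at $c$ are a single vertex $y$ with $w(y)=3$ and a chain of three $(-2)$-vertices. The legs at $r$ are a single $(-2)$-vertex $z$ and a chain of $n-1$ $(-2)$-vertices. A direct computation gives $\det\Gamma_n=9n+22$.

\begin{theorem}\label{sporadic}
For $n\ge3$ the tree $\Gamma_n$ is not sandwiched, but $Y(\Gamma_n)$ is the branched double cover of a quasi-alternating link.
\end{theorem}

\begin{proof}
Suppose that $\Gamma_n$ lies in a smooth tree. The lattice of that tree is $\Z^N$, and $\Lambda\subset\Z^N$ is primitive. By the adjunction formula there is $\kappa\in\{\pm1\}^N$ with $\kappa\cdot v=w(v)-2$ for every vertex $v$.

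As before, the three chains of $(-2)$-vertices occupy disjoint blocks, with bases $f_0,\dots,f_4$, then $h_0,h_1$, and then $k_1,\dots,k_n$. Here $c=f_0-f_1$, $z=h_0-h_1$, and $k_1-k_2$ is adjacent to $r$. The vector $r$ has square $3$ and is nonzero on each block. So $r=-f_0-h_0-k_1$, possibly after replacing $(h_0,h_1)$ by $(-h_1,-h_0)$.

The vector $y$ has square $3$, so it equals $-f_0$ on the first block. It is constant on each of the other two blocks, hence zero on the third. Now $y\cdot r=0$ forces $y=-f_0+h_0+h_1$. The vector $\kappa$ is constant on the blocks, with values $\kappa_f,\kappa_h,\kappa_k$. From $\kappa\cdot y=1$ we get $\kappa_f=\kappa_h=1$. Then $\kappa\cdot r=1$ gives $\kappa_k=-3$, a contradiction.

For the second statement we describe diagrams by their signed Tait graphs. Edges are positive unless we say otherwise. We recall the standard dictionary.
\begin{itemize}
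\item The two smoothings of a crossing delete and contract its edge, and the determinant is the absolute value of the signed count of spanning trees.
\item Loops and pendant edges can be removed. Two edges of opposite signs cancel if they are in series or bound a bigon.
\item A trivalent vertex whose edges do not all have the same sign can be replaced by a triangle. Each side gets the sign opposite to that of the old edge which it does not meet. This is the third Reidemeister move.
\item A rational tangle is determined by its fraction \cite{Conway}, which is computed like an electrical conductance.
\end{itemize}

Add a vertex $o$ to $\Gamma_n$. Join it to $c$ by a negative edge, to $y$ by two edges, and to each of the other three ends by one edge. The Goeritz lattice of this graph is $\Lambda$, and the branched double cover of its link $L$ is $\pm Y(\Gamma_n)$.

Place the negative edge next to the branch through $y$. Together they form a rational tangle with fraction $-1+\frac23=-\frac13$, so we can replace them by a path $c,p,q,o$ of three negative edges. The resulting graph $G$ consists of this path, the path $o,z,r$, the edge $rc$, a path of length $4$ from $c$ to $o$, and a path of length $n$ from $r$ to $o$. We choose the plane embedding so that $c,p,q,o,z,r$ bound a face.

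Insert in this face two edges $zq$ of opposite signs. This does not change $L$. We show that both smoothings at the negative one are quasi-alternating.

\smallskip
\emph{Contraction.} The positive edge $zq$ becomes a loop, and the edges $zo$ and $qo$ cancel. The path $c,p,z,r$ now has signs $-,-,+$. It reduces to one negative edge, which cancels $rc$. A tree remains, so we get the unknot.

\smallskip
\emph{Deletion.} We get $G$ with one positive edge $zq$. Call its link $L'$. By the previous step, $\det L'=9n+22\pm1$. Apply the third Reidemeister move at $q$ and then at $p$. The result is a graph $H$ consisting of three parallel edges $oz$, single edges $zr$, $rc$, $cz$, one negative edge $co$, and the two paths of lengths $4$ and $n$. We smooth $H$ at $rc$.

If $rc$ is deleted, the branch from $z$ through $c$ to $o$ is a rational tangle with fraction $\bigl(1+(-1+\frac14)^{-1}\bigr)^{-1}=-3$. It cancels the three edges $oz$. A path remains, so we get the unknot.

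If $rc$ is contracted, we get the graph $D(4,n)$. Here $D(j,l)$ has two edges $zc$, three edges $zo$, one negative edge $co$, and two paths from $c$ to $o$ of lengths $j$ and $l$. Length $\infty$ means that the path is absent, and length $0$ means that $c=o$. Contracting an edge of one of these paths shortens it by one, and deleting the edge makes its length $\infty$.

In $D(\infty,\infty)$, the branch through $c$ is a rational tangle with fraction $-2$, parallel to the three edges $zo$. So this graph gives the unknot. The graphs $D(0,\infty)$ and $D(4,0)$ give the alternating links $T(2,5)$ and $T(2,5)\#T(2,4)$, up to mirroring the summands. The signed counts of spanning trees are $1$ for $D(\infty,\infty)$, $j+5$ for $D(j,\infty)$, and $9l+20$ for $D(4,l)$. Induction on $j$ shows that $D(4,\infty)$ is quasi-alternating. Induction on $l$ then shows the same for $D(4,n)$.

\smallskip
The smoothings of $H$ have determinants $1$ and $9n+20$, so $\det L'=9n+20\pm1$. Comparing with the earlier expression, $\det L'=9n+21$. Thus the determinants add, first for $L'$ and then for $L$, and both links are quasi-alternating.
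\end{proof}

Lemma \ref{flag} does not use the shape of $\Gamma$. It applies to every negative definite tree, and more generally to every formal $L$-space bounding a simply connected negative definite $4$-manifold that computes its correction terms as in Theorem \ref{sharp}. So the trees for which $Y(\Gamma)$ is a formal $L$-space include all sandwiched trees and all $\Gamma_n$, and they are among the rational trees that satisfy the conclusion of Lemma \ref{flag}. Their exact determination remains open.

\end{document}
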